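\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innermain}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Filt}{\mathsf{Filt}}
\newcommand{\mods}{\mathsf{mod}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\bcf}{\mathsf{bcf}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
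\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Torsion Parts of Modules of Finite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torsion part of a module is a submodule which is its torsion submodule for some torsion pair. Pavon asked whether an object of finite length has only finitely many torsion parts, and Enomoto recently proved this for modules over finite dimensional algebras. We show that the answer is negative in general. In every characteristic and for every infinite cardinal $\kappa$, we construct a module of length five over a hereditary artinian ring with exactly $\kappa$ torsion parts and exactly $\kappa$ brick chain filtrations. The same construction shows that neither number is bounded in terms of composition length for finite dimensional algebras over $\FF_2$ or $\Q$. Finally, we prove that five is the least possible length: an object of length $m \leq 4$ has at most $2^m$ torsion parts and at most $m!$ brick chain filtrations.
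\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the ways in which a fixed module can be cut in two by a \emph{torsion pair}. Every torsion pair, in the sense of Dickson \cite{dickson}, assigns to a module $M$ a torsion submodule. We call the submodules obtained in this way the \emph{torsion parts} of $M$. A module category usually has infinitely many torsion pairs, but a single module of finite length may distinguish very few of them. Pavon asked whether an object of finite length always has finitely many torsion parts (\cite[Question 2.19]{pavon}, see also \cite{enomoto}).

Torsion parts are closely related to the \emph{brick chain filtrations} introduced by Ringel in \cite{ringel_chain}. Each factor of such a filtration is built from copies of a single brick, and there are no nonzero morphisms from earlier bricks to later ones. In particular, each term is a torsion part. A direct sum of $m$ pairwise non-isomorphic simple modules has $2^m$ torsion parts and $m!$ brick chain filtrations. Working over artin algebras, Ringel asked whether a module can have infinitely many brick chain filtrations, and whether a module of length $m$ can have more than $m!$ of them (see \cite[Question 1.1]{enomoto}).

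The strongest results to date are due to Enomoto \cite{enomoto}. He proves that a module over a finite dimensional algebra has finitely many torsion parts, and hence finitely many brick chain filtrations. He also shows that the bound $m!$ holds over $\tau$-tilting finite algebras and fails over general finite dimensional algebras.

Our main result is that this finiteness theorem does not extend to artinian rings, even to hereditary ones with two simple modules. This answers Pavon's question in the negative. The rings for which we obtain infinitely many torsion parts are not artin algebras. However, the construction also has a consequence in Ringel's setting: for finite dimensional algebras over $\FF_2$ or $\Q$, no function of the composition length can take the place of $m!$. We also determine the least length at which each of these bounds fails.

Our modules are representations of a quiver with three parallel arrows, one of which acts semilinearly. Representations of this kind belong to the theory of species and bimodules developed in \cite{dlab_ringel,ringel_species}. Twisting by the Frobenius automorphism to produce unusual module categories goes back at least to Cozzens \cite{cozzens}, and encoding polynomial equations as conditions on subrepresentations is familiar from Reineke's work \cite{reineke}. The point of our construction is to encode the equation $\sigma(u) = u^2$ for a field automorphism $\sigma$. This equation can have infinitely many solutions even though its linearization at each of them has only the zero solution.

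\subsection*{Notation and Terminology}
By an \emph{artinian ring} we mean a ring which is both left and right artinian. For such a ring $\Lambda$, we write $\mods\Lambda$ for the category of left $\Lambda$-modules of finite length. A \emph{length category} is an essentially small abelian category in which every object has finite length. The word \emph{length} always refers to composition length.

A \emph{brick} is an object whose endomorphism ring is a division ring. For a brick $B$, the subcategory $\Filt B$ consists of the objects with a finite filtration all of whose factors are isomorphic to $B$. Subobjects and filtrations are always counted as actual subobjects and chains of subobjects, not up to isomorphism. We write $\tp(M)$ for the number of torsion parts of $M$ and $\bcf(M)$ for the number of its brick chain filtrations. These are cardinals, possibly infinite.

\subsection*{Organization and Main Results}
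Section \ref{sec:background} collects the definitions and the elementary properties of torsion parts that we need. In Section \ref{sec:module}, we associate a ring and a module of length five to any field with an automorphism. Under one condition on the automorphism, we list all torsion parts and all brick chain filtrations of this module (Theorem \ref{thm:list}).

In Section \ref{sec:fields}, we choose the field. Automorphisms of infinite order lead to our first main theorem.

\begin{mainthm}{A}[Theorem \ref{thm:infinite}]
Let $k$ be a prime field and $\kappa$ an infinite cardinal. There exist a hereditary artinian ring containing $k$, with two simple modules, and a module $M$ of length five over this ring such that $\tp(M) = \bcf(M) = \kappa$.
\end{mainthm}

Automorphisms of finite order give finite dimensional algebras, and lead to our second main theorem.

\begin{mainthm}{B}[Theorem \ref{thm:unbounded}]\
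\begin{enumerate}[label=\upshape(\alph*)]
\item For every $r \geq 1$, there is a module $M$ of length five over a hereditary $\FF_2$-algebra of dimension $5r$ with $\tp(M) = 2^r+4$ and $\bcf(M) = 2^r+3$.
\item For every odd $N \geq 1$, there is a module $M$ of length five over a finite dimensional hereditary $\Q$-algebra with $\tp(M) = N+5$ and $\bcf(M) = N+4$.
\end{enumerate}
\end{mainthm}

In Section \ref{sec:short}, we show that the length in Theorems A and B cannot be lowered.

\begin{mainthm}{C}[Theorem \ref{thm:short}]
Let $M$ be an object of length $m \leq 4$ in a length category. Then $\tp(M) \leq 2^m$ and $\bcf(M) \leq m!$.
\end{mainthm}

\section{Background}\label{sec:background}

Throughout this section, $\A$ is a length category. The material here is standard, and we include the short proofs to keep the paper self-contained.

\subsection{Torsion Parts}

A \emph{torsion pair} in $\A$ is a pair $(\T,\F)$ of full subcategories, closed under isomorphisms, such that $\Hom(\T,\F) = 0$ and every object $M$ has a subobject $U \in \T$ with $M/U \in \F$. The subobject $U$ is then unique.

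\begin{define}
A subobject $U \subseteq M$ is a \emph{torsion part} of $M$ if there is a torsion pair $(\T,\F)$ with $U \in \T$ and $M/U \in \F$.
\end{define}

We will use the following criterion without further comment.

\begin{lem}\label{lem:criterion}
A subobject $U \subseteq M$ is a torsion part if and only if $\Hom(U,M/U) = 0$.
\end{lem}

\begin{proof}
The condition is necessary by definition. Conversely, let $\F$ consist of the objects $Y$ with $\Hom(U,Y) = 0$, and let $\T$ consist of the objects $X$ with $\Hom(X,\F) = 0$. Then $\T$ is closed under quotients and extensions. Given an object $Z$, choose a subobject $Z' \in \T$ of maximal length. The object $Z/Z'$ has no nonzero subobject in $\T$. Since every quotient of $U$ lies in $\T$, this means $Z/Z' \in \F$. Thus $(\T,\F)$ is a torsion pair. We have $U \in \T$, and $M/U \in \F$ by hypothesis.
\end{proof}

For $\A = \mods\Lambda$, the same argument applies to the category of all $\Lambda$-modules, taking $Z'$ to be the sum of all submodules in $\T$. Thus the torsion parts of $M$ do not depend on which of these two categories is used.

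\begin{lem}\label{lem:basic}
Let $M$ be an object of length $m$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $M = X \oplus Y$, then every torsion part of $M$ is the direct sum of a torsion part of $X$ and a torsion part of $Y$.
\item $M$ has at most $m$ torsion parts of length $1$ and at most $m$ torsion parts of length $m-1$. If either number equals $m$, then $M$ is a direct sum of pairwise non-isomorphic simple objects.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U$ be a torsion part and $f \in \End(M)$. The composition $U \to M \xrightarrow{f} M \to M/U$ is zero, so $f(U) \subseteq U$. Applying this to the projections onto $X$ and $Y$ gives $U = U_X \oplus U_Y$ with $U_X \subseteq X$ and $U_Y \subseteq Y$. The groups $\Hom(U_X,X/U_X)$ and $\Hom(U_Y,Y/U_Y)$ are direct summands of $\Hom(U,M/U) = 0$.

(b) Let $S \neq S'$ be simple torsion parts. Then $S'$ embeds in $M/S$, so $S' \not\cong S$. Hence the sum of the simple torsion parts is direct, and its summands are pairwise non-isomorphic. This proves the statements about length $1$. Those about length $m-1$ follow by passing to the opposite category.
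\end{proof}

\subsection{Brick Chain Filtrations}

We call a nonzero object \emph{homogeneous} if it lies in $\Filt B$ for some brick $B$.

\begin{define}\cite{ringel_chain}
A \emph{brick chain filtration} of $M$ is a chain
$$0 = M^{(0)} \subsetneq M^{(1)} \subsetneq \cdots \subsetneq M^{(s)} = M$$
for which there exist bricks $B_1,\ldots,B_s$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item $M^{(i)}/M^{(i-1)} \in \Filt B_i$ for all $i$.
\item $\Hom(B_i,B_j) = 0$ for all $i < j$.
\end{enumerate}
\end{define}

\begin{rem}\label{rem:chains}
In such a chain, $M^{(i)}$ is filtered by $B_1,\ldots,B_i$ and $M/M^{(i)}$ is filtered by $B_{i+1},\ldots,B_s$. Hence every $M^{(i)}$ is a torsion part of $M$. Moreover, if $M \neq 0$, then $M^{(1)}$ is homogeneous and the objects $M^{(i)}/M^{(1)}$ for $i \geq 1$ form a brick chain filtration of $M/M^{(1)}$.
\end{rem}

\section{A Module of Length Five}\label{sec:module}

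In this section, we construct the module used in Theorems A and B and find its torsion parts. We fix a field $F$ and an automorphism $\sigma$ of $F$.

\begin{define}\label{def:ring}
Let $E$ be the $F$-$F$-bimodule with left basis $\alpha,\beta,\gamma$ and right action
$$\alpha c = c\alpha, \qquad \beta c = c\beta, \qquad \gamma c = \sigma(c)\gamma \qquad (c \in F).$$
We define
$$\Lambda = \Lambda(F,\sigma) := \begin{pmatrix} F & 0 \\ E & F \end{pmatrix}.$$
\end{define}

Since $\sigma$ is bijective, $E$ has dimension three on each side. Hence $\Lambda$ is artinian. Its radical is $E$, which is a direct sum of simple projective modules on each side, so $\Lambda$ is hereditary. If $k \subseteq F$ is a subfield fixed pointwise by $\sigma$, then $\Lambda$ is a $k$-algebra of dimension $5[F:k]$.

A $\Lambda$-module $X$ is the same as a pair $(X_1,X_2)$ of $F$-vector spaces with three additive maps $\alpha,\beta,\gamma: X_1 \to X_2$, where $\alpha$ and $\beta$ are $F$-linear and $\gamma(cx) = \sigma(c)\gamma(x)$. Morphisms are pairs of $F$-linear maps commuting with $\alpha$, $\beta$, and $\gamma$. We call $(\dim_F X_1,\dim_F X_2)$ the \emph{dimension vector} of $X$. There are two simple modules $S_1$ and $S_2$, with dimension vectors $(1,0)$ and $(0,1)$. The length of $X$ is $\dim_F X_1 + \dim_F X_2$.

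\begin{define}\label{def:module}
The module $M = M(F,\sigma)$ is given as follows. The space $M_1$ has basis $x_0,x_1$, the space $M_2$ has basis $y_0,y_1,y_2$, and for $a,b \in F$ we set
\begin{align*}
\alpha(ax_0+bx_1) &= ay_0 + by_1,\\
\beta(ax_0+bx_1) &= ay_1 + by_2,\\
\gamma(ax_0+bx_1) &= \sigma(a)y_0 - \sigma(b)y_2.
\end{align*}
\end{define}

Thus $M$ has length five, it is generated by $M_1$, and $\soc M = (0,M_2)$. Its submodules are governed by the set
$$\Sq(F,\sigma) := \{u \in F \mid \sigma(u) = u^2\}.$$
For $u \in \Sq(F,\sigma)$, let $U_u$ be the submodule generated by $z_u := x_0 + ux_1$. Let $U_\infty$ be the submodule generated by $z_\infty := x_1$.

\begin{lem}\label{lem:submodules}
Let $U \subseteq M$ be a submodule with $\dim_F (U \cap M_1) = 1$. Then either $U$ contains $M_2$, or $U = U_u$ for a unique $u \in \Sq(F,\sigma) \cup \{\infty\}$. Each $U_u$ has dimension vector $(1,2)$.
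\end{lem}

\begin{proof}
The line $U \cap M_1$ is spanned either by $x_1$ or by $z = x_0+ux_1$ for a unique $u \in F$. In the first case, $\alpha(x_1) = y_1$ and $\beta(x_1) = y_2$ are linearly independent, and
\begin{equation}\label{eq:infinity}
\gamma(x_1) + \beta(x_1) = 0.
\end{equation}
In the second case, $\alpha(z) = y_0+uy_1$ and $\beta(z) = y_1+uy_2$ are linearly independent, and
\begin{equation}\label{eq:finite}
\gamma(z) - \alpha(z) + u\beta(z) = (u^2 - \sigma(u))\,y_2.
\end{equation}
As $\alpha(z),\beta(z),y_2$ is a basis of $M_2$, the submodule generated by $z$ has dimension vector $(1,2)$ if $\sigma(u) = u^2$, and contains $M_2$ otherwise. The lemma follows.
\end{proof}

The next computation is the key step of the paper.

\begin{lem}\label{lem:hom}\
\begin{enumerate}[label=\upshape(\alph*)]
\item For $u \in \Sq(F,\sigma)$, there is an isomorphism of abelian groups
$$\Hom(U_u,M/U_u) \cong \{w \in F \mid \sigma(w) = 2uw\}.$$
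\item $\Hom(U_\infty,M/U_\infty) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The vectors $z_u$, $\alpha(z_u)$, $\beta(z_u)$ form a basis of $U_u$, and $\gamma(z_u) = \alpha(z_u) - u\beta(z_u)$ by \eqref{eq:finite}. So for any module $X$, evaluation at $z_u$ identifies $\Hom(U_u,X)$ with
$$\{x \in X_1 \mid \gamma(x) - \alpha(x) + u\beta(x) = 0\}.$$
Now let $X = M/U_u$. The spaces $X_1$ and $X_2$ are one-dimensional, spanned by the classes $\overline{x}_1$ and $\overline{y}_2$. Since $y_1+uy_2 \in U_u$, we have $\overline{y}_1 = -u\overline{y}_2$. Thus for $w \in F$,
$$\alpha(w\overline{x}_1) = -uw\,\overline{y}_2, \qquad \beta(w\overline{x}_1) = w\,\overline{y}_2, \qquad \gamma(w\overline{x}_1) = -\sigma(w)\,\overline{y}_2.$$
The condition on $x = w\overline{x}_1$ is therefore $-\sigma(w) + 2uw = 0$.

(b) In the same way, \eqref{eq:infinity} identifies $\Hom(U_\infty,X)$ with $\{x \in X_1 \mid \gamma(x)+\beta(x) = 0\}$. The module $M/U_\infty$ has basis $\overline{x}_0,\overline{y}_0$, and
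$$\alpha(w\overline{x}_0) = w\,\overline{y}_0, \qquad \beta(w\overline{x}_0) = 0, \qquad \gamma(w\overline{x}_0) = \sigma(w)\,\overline{y}_0.$$
The condition on $w\overline{x}_0$ is $\sigma(w) = 0$, which forces $w = 0$.
\end{proof}

\begin{lem}\label{lem:bricks}
The module $M$ is a brick, as are $U_u$ and $M/U_u$ for all $u \in \Sq(F,\sigma)\cup\{\infty\}$.
\end{lem}

\begin{proof}
Let $X$ be $U_u$ or $M/U_u$. Then $X_1$ is one-dimensional and generates $X$. For $M/U_u$, this can be read from the formulas in the proof of Lemma \ref{lem:hom}. A nonzero endomorphism of $X$ is therefore nonzero on $X_1$, hence surjective, and hence invertible.

Now let $f \in \End(M)$ and write $f(x_0) = ax_0+bx_1$ and $f(x_1) = cx_0+dx_1$. Applying $f$ to the relation $\beta(x_0) = \alpha(x_1)$ gives $ay_1+by_2 = cy_0+dy_1$. So $b = c = 0$ and $a = d$. As $M_1$ generates $M$, the morphism $f$ is zero if $a = 0$ and invertible otherwise.
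\end{proof}

Lemma \ref{lem:hom} motivates the following condition.

\begin{define}\label{def:admissible}
We call the pair $(F,\sigma)$ \emph{admissible} if the only $v \in F$ with $\sigma(v) = 2v$ is $v = 0$.
\end{define}

\begin{thm}\label{thm:list}
Let $(F,\sigma)$ be admissible and let $M = M(F,\sigma)$.
\begin{enumerate}[label=\upshape(\alph*)]
\item The torsion parts of $M$ are $0$, $\soc M$, $M$, and the submodules $U_u$ for $u \in \Sq(F,\sigma)\cup\{\infty\}$.
\item The brick chain filtrations of $M$ are $0 \subset M$, $0 \subset \soc M \subset M$, and the chains $0 \subset U_u \subset M$ for $u \in \Sq(F,\sigma)\cup\{\infty\}$.
\end{enumerate}
In particular, $\tp(M) = |\Sq(F,\sigma)|+4$ and $\bcf(M) = |\Sq(F,\sigma)|+3$.
\end{thm}

\begin{proof}
(a) We first check that the listed submodules are torsion parts. This is clear for $0$ and $M$. It holds for $\soc M$ because $\soc M \cong S_2^3$ and $M/\soc M \cong S_1^2$. It holds for $U_\infty$ by Lemma \ref{lem:hom}(b). Let $u \in \Sq(F,\sigma)$ and suppose $\sigma(w) = 2uw$. If $u = 0$, then $w = 0$. If $u \neq 0$, then
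$$\sigma\left(\frac{w}{u}\right) = \frac{2uw}{u^2} = 2\,\frac{w}{u},$$
so $w = 0$ by admissibility. Hence $U_u$ is a torsion part by Lemma \ref{lem:hom}(a).

Conversely, let $U$ be a nonzero torsion part. If $U$ contains $M_1$, then $U = M$. If $U \cap M_1 = 0$, then $U$ is a direct sum of copies of $S_2$. In this case $S_2$ cannot be a submodule of $M/U$, so $U = \soc M$. Finally, suppose $U \cap M_1$ is a line. Then $S_1$ is a quotient of $U$, so $M/U \not\cong S_1$. This means $U$ does not contain $M_2$, and Lemma \ref{lem:submodules} shows that $U$ is one of the $U_u$.

(b) By (a), every torsion part other than $0$ and $M$ has length three. It follows from Remark \ref{rem:chains} that every brick chain filtration appears in the list. Conversely, the listed chains are brick chain filtrations with respective sequences of bricks $(M)$, $(S_2,S_1)$, and $(U_u,M/U_u)$, by Lemma \ref{lem:bricks} and part (a).
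\end{proof}

\begin{rem}
For a module over a finite dimensional algebra over an algebraically closed field, $\Hom(U,M/U)$ is the tangent space at $U$ to a projective scheme parametrizing submodules (see \cite{schofield} for the case of quivers). Torsion parts are then isolated points, so there are finitely many of them. In our setting, $\Hom(U_u,M/U_u)$ is still given by a linearization: substituting $u+\varepsilon w$ into $\sigma(u) = u^2$, with $\varepsilon^2 = 0$, yields $\sigma(w) = 2uw$. The difference is that $\sigma(u) = u^2$ is a difference equation, and such an equation can have infinitely many infinitesimally rigid solutions.
\end{rem}

\section{Modules with Many Torsion Parts}\label{sec:fields}

By Theorem \ref{thm:list}, it remains to find admissible pairs for which $\Sq(F,\sigma)$ is large. The simplest ones occur in characteristic two.

\begin{ex}\label{ex:frobenius}
Let $F$ be a perfect field of characteristic two, and let $\sigma(c) = c^2$ be the Frobenius automorphism. The equation $\sigma(v) = 2v$ reads $v^2 = 0$, so $(F,\sigma)$ is admissible. Moreover, $\Sq(F,\sigma) = F$. Thus \emph{every} line in $M_1$ generates a torsion part of $M(F,\sigma)$. Taking $F$ to be an algebraic closure of $\FF_2$ already gives a module of length five with infinitely many torsion parts.
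\end{ex}

The next result (Theorem A in the introduction) shows that this behavior occurs in all characteristics.

\begin{thm}\label{thm:infinite}
Let $k$ be a prime field and $\kappa$ an infinite cardinal. There is an admissible pair $(F,\sigma)$ with $k \subseteq F$ and $|\Sq(F,\sigma)| = \kappa$. Consequently, the module $M = M(F,\sigma)$ of length five over the hereditary artinian ring $\Lambda(F,\sigma)$ satisfies $\tp(M) = \bcf(M) = \kappa$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a $\Q$-vector space of dimension $\kappa$. We make $\Gamma$ a totally ordered abelian group by choosing a totally ordered basis and using the lexicographic order. Let $k[\Gamma]$ be the group algebra, with basis $\{t^g \mid g \in \Gamma\}$. For $0 \neq p \in k[\Gamma]$, let $\lc(p) \in k^\times$ be the coefficient of $t^g$ for the largest $g$ occurring in $p$. The leading term of a product is the product of the leading terms. Hence $k[\Gamma]$ is a domain, and $\lc$ extends to a group homomorphism $\lc: F^\times \to k^\times$, where $F$ is the field of fractions of $k[\Gamma]$.

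Multiplication by $2$ is an order-preserving automorphism of $\Gamma$. It induces a $k$-linear automorphism $\sigma$ of $F$ with $\sigma(t^g) = t^{2g}$, and $\lc(\sigma(v)) = \lc(v)$ for all $v \in F^\times$.

Suppose $\sigma(v) = 2v$ with $v \neq 0$. Then $2 \neq 0$ in $k$, since $\sigma$ is injective. Applying $\lc$ gives $\lc(v) = 2\,\lc(v)$. So $\lc(v) = 0$, a contradiction. We conclude that $(F,\sigma)$ is admissible.

Finally, $t^g \in \Sq(F,\sigma)$ for all $g \in \Gamma$. Since $k$ is countable, we obtain
$$\kappa = |\Gamma| \leq |\Sq(F,\sigma)| \leq |F| = \kappa.$$
The last statement now follows from Theorem \ref{thm:list}.
\end{proof}

We now turn to finite dimensional algebras (Theorem B in the introduction).

\begin{thm}\label{thm:unbounded}\
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $F = \FF_{2^r}$ and let $\sigma$ be the Frobenius automorphism. Then $\Lambda(F,\sigma)$ is a hereditary $\FF_2$-algebra of dimension $5r$, and $M = M(F,\sigma)$ satisfies $\tp(M) = 2^r+4$ and $\bcf(M) = 2^r+3$.
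\item Let $N \geq 1$ be odd, let $F = \Q(\zeta)$ for a primitive $N$-th root of unity $\zeta$, and let $\sigma$ be the automorphism with $\sigma(\zeta) = \zeta^2$. Then $\Lambda(F,\sigma)$ is a finite dimensional hereditary $\Q$-algebra, and $M = M(F,\sigma)$ satisfies $\tp(M) = N+5$ and $\bcf(M) = N+4$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) This follows from Example \ref{ex:frobenius} and Theorem \ref{thm:list}.

(b) The automorphism $\sigma$ exists because $N$ is odd. Let $r \geq 1$ be its order. If $\sigma(v) = 2v$, then $v = \sigma^r(v) = 2^rv$, so $v = 0$. Thus $(F,\sigma)$ is admissible.

The set $\Sq(F,\sigma)$ contains $0$ and the $N$ powers of $\zeta$. Conversely, let $0 \neq u \in \Sq(F,\sigma)$. Then $u = \sigma^r(u) = u^{2^r}$, so $u$ is a root of unity of odd order. The roots of unity in $\Q(\zeta)$ are the elements $\pm\zeta^j$, so $u$ is a power of $\zeta$. Hence $|\Sq(F,\sigma)| = N+1$, and Theorem \ref{thm:list} applies.
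\end{proof}

\begin{ex}\label{ex:131}
For $F = \FF_{128}$, we obtain an $\FF_2$-algebra of dimension $35$ and a module of length five with $132$ torsion parts and $131$ brick chain filtrations. These numbers exceed $2^5 = 32$ and $5! = 120$, respectively.
\end{ex}

\section{Objects of Length at Most Four}\label{sec:short}

In this section, we prove Theorem C. We work in an arbitrary length category.

Let $U$ be a homogeneous object of length at most two. Either all composition factors of $U$ are isomorphic, or $U$ is a brick of length two and hence uniserial. In both cases, $U$ has exactly one simple quotient up to isomorphism. We call it the \emph{type} of $U$. The following lemma controls the torsion parts not covered by Lemma \ref{lem:basic}(b).

\begin{lem}\label{lem:two}
Let $U \neq V$ be torsion parts of an object $M$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $U$ and $V$ have length two and the same composition factors, then $U \cap V = 0$.
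\item If $U$ and $V$ are homogeneous of length at most two and have the same type, then $U \cap V = 0$, and both $U$ and $V$ are uniserial of length two.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $U \cap V$ is simple, and $U/(U\cap V) \cong V/(U\cap V)$ by the Jordan--H\"older theorem. This nonzero object is both a quotient of $U$ and a subobject of $M/U$, a contradiction.

(b) Let $T$ be the common type. Suppose $U \cap V \neq 0$. After exchanging $U$ and $V$ if necessary, we may assume $V \not\subseteq U$. Then $V/(U\cap V)$ is a nonzero proper quotient of $V$, so it is isomorphic to $T$. Hence $T$ is both a quotient of $U$ and a subobject of $M/U$, a contradiction.

Thus $U \cap V = 0$, and $V$ embeds in $M/U$. It follows that $T$ is not a subobject of $V$. So the composition factors of $V$ are not all isomorphic to $T$, which means $V$ is uniserial of length two. The same holds for $U$ by symmetry.
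\end{proof}

\begin{thm}\label{thm:short}
Let $M$ be an object of length $m \leq 4$. Then
\begin{enumerate}[label=\upshape(\alph*)]
\item $\tp(M) \leq 2^m$.
\item $\bcf(M) \leq m!$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements are clear for $m \leq 1$, so we assume $m \geq 2$.

(a) By Lemma \ref{lem:basic}(b), we have $\tp(M) \leq 1+2+1$ if $m = 2$ and $\tp(M) \leq 1+3+3+1$ if $m = 3$. Now let $m = 4$. Suppose two distinct torsion parts $U$ and $V$ of length two have the same composition factors. Then $M = U \oplus V$ by Lemma \ref{lem:two}(a), and Lemma \ref{lem:basic}(a) gives $\tp(M) \leq \tp(U)\,\tp(V) \leq 16$. Otherwise, a torsion part of length two is determined by its composition factors, so there are at most $\binom{4}{2} = 6$ of them. In this case, $\tp(M) \leq 1+4+6+4+1 = 16$.

(b) We argue by induction on $m$. Let $a_j$ be the number of homogeneous torsion parts of $M$ of length $j$. By Remark \ref{rem:chains} and the induction hypothesis,
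\begin{equation}\label{eq:recursion}
\bcf(M) \leq \sum_{j=1}^m a_j\,(m-j)!.
\end{equation}
If $M$ is a direct sum of pairwise non-isomorphic simple objects, then its homogeneous subobjects are simple. The right-hand side of \eqref{eq:recursion} is then $m\cdot(m-1)! = m!$. We may therefore assume that $M$ is not of this form. Lemma \ref{lem:basic}(b) then gives
$$a_1 \leq m-1, \qquad a_{m-1} \leq m-1,$$
and clearly $a_m \leq 1$. There are two cases.

Suppose first that two distinct homogeneous torsion parts $U$ and $V$ of length at most two have the same type. By Lemma \ref{lem:two}(b), we have $m = 4$ and $M = U \oplus V$ with $U$ and $V$ uniserial of length two. By Lemma \ref{lem:basic}(a), a torsion part of length one is $\soc U$ or $\soc V$, and a torsion part of length two is $U$, $V$, or $\soc U \oplus \soc V$. Hence
$$\bcf(M) \leq 6a_1+2a_2+a_3+a_4 \leq 12+6+3+1 < 24.$$

Otherwise, the homogeneous torsion parts of length at most two have pairwise non-isomorphic types. Each type is a composition factor of $M$, so $a_1+a_2 \leq m$. Now \eqref{eq:recursion} yields
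$$\bcf(M) \leq \begin{cases}
a_1+a_2 \leq 2 & \text{if } m = 2,\\
(a_1+a_2)+a_1+a_3 \leq 3+2+1 = 6 & \text{if } m = 3,\\
2(a_1+a_2)+4a_1+a_3+a_4 \leq 8+12+3+1 = 24 & \text{if } m = 4.
\end{cases}$$
This completes the proof.
\end{proof}

Both bounds are attained by a direct sum of $m$ pairwise non-isomorphic simple objects. Combining Theorem \ref{thm:short} with Theorem \ref{thm:infinite} and Example \ref{ex:131}, we obtain the following.

\begin{cor}
Five is the least integer $m$ for which there is a module $M$ of length $m$ with any one of the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item $M$ has infinitely many torsion parts.
\item $M$ has infinitely many brick chain filtrations.
\item $M$ is a module over a finite dimensional algebra and $\tp(M) > 2^m$.
\item $M$ is a module over a finite dimensional algebra and $\bcf(M) > m!$.
\end{enumerate}
\end{cor}

\section*{Future Work}

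The proof of Theorem \ref{thm:unbounded} uses particular Galois extensions of $\FF_2$ and $\Q$, and it does not apply to an arbitrary base field. This raises the following question.

\begin{ques}
For which fields $K$ is there a function $f$ such that every module of length $m$ over a finite dimensional $K$-algebra has at most $f(m)$ torsion parts?
\end{ques}

We do not know the answer for $K = \mathbb{C}((t))$. This field has finite extensions of all degrees, but it already contains all roots of unity.

Our examples use a bimodule of dimension three on each side, so the rings $\Lambda(F,\sigma)$ are analogues of a wild Kronecker algebra. It would be interesting to know whether this is necessary.

\begin{ques}
Let $F$ and $G$ be fields, and let $E$ be a $G$-$F$-bimodule whose left and right dimensions have product at most four. Does every module of finite length over the associated triangular matrix ring have finitely many torsion parts?
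\end{ques}

\begin{thebibliography}{Coz70}

\bibitem[Coz70]{cozzens}
John H. Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem[Dic66]{dickson}
Spencer E. Dickson, \emph{A torsion theory for abelian categories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem[DR76]{dlab_ringel}
Vlastimil Dlab and Claus Michael Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[Eno]{enomoto}
Haruhisa Enomoto, \emph{Finiteness and growth of brick chain filtrations}, arXiv:2609.10217.

\bibitem[Pav25]{pavon}
Sergio Pavon, \emph{Torsion-simple objects in abelian categories}, J. Pure Appl. Algebra \textbf{229} (2025).

\bibitem[Rei13]{reineke}
Markus Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013), 1313--1314.

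\bibitem[Rin]{ringel_chain}
Claus Michael Ringel, \emph{Brick chain filtrations. A report}, preprint.

\bibitem[Rin76]{ringel_species}
Claus Michael Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[Sch92]{schofield}
Aidan Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\end{thebibliography}

\end{document}
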